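\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\bK{{\mathbb K}}
\def\fA{{\mathfrak A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\eps{\varepsilon}

\title{Terminal vacua, Mumford curves, and Multifractal Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the eternal inflation model of Marcolli and Tedeschi on Mumford curves
to landscapes with random decay to terminal vacua. We determine all its gauge
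invariant KMS weights and, for Gibbs boundary data, the almost sure multifractal
spectrum of the resulting measure on the curve when inflation is eternal in the
trapped region. The spectrum contains a straight segment, whose slope reveals the
Hausdorff dimension of the limit set of the Schottky group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Eternal Symmetree of Harlow, Shenker, Stanford, and Susskind \cite{HSSS},
\cite{Suss}, causal patches reproduce along a $p$-adic Bruhat--Tits tree, tunnel
at random between vacua, and stop when they decay to a terminal vacuum. Marcolli
and Tedeschi \cite{MT} carried the model over to the quotient of the tree by a
Schottky group $\Gamma$. The quotient is a finite graph, the \emph{trapped
region}, together with infinite trees whose ends form a Mumford curve. Their main
result, Theorem 4.1 of \cite{MT}, starts from an orientation of the finite graph
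and from absolutely continuous measures of prescribed masses on the ends, and
interpolates them by a KMS weight on a graph algebra. That construction has no
vacua in the trapped region and no random decay. It leaves open whether inflation
can last forever in the trapped region, and whether this can be seen on the curve.

\smallskip

We answer both questions. Two numbers govern the answers: the Hausdorff dimension
$\delta$ of the limit set of $\Gamma$, and the decay exponent $\Delta$ of the
landscape. The critical inverse temperature is
$$ \beta_c=\delta-\Delta . $$
There are no gauge invariant KMS weights for $\beta<\beta_c$, there is one up to
scale at $\beta_c$, and for $\beta>\beta_c$ every nonzero finite measure $\mu$ on
the curve has exactly one interpolation (Proposition \ref{KMS}). No orientation,
absolute continuity, or condition on masses is needed. Inflation is eternal in the
trapped region with positive probability if and only if $\beta_c>0$
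(Proposition \ref{trapped}).

\smallskip

Our main result, Theorem \ref{main}, describes a single realization of the
multiverse. A KMS weight assigns masses to the surviving patches, and these
converge to a random measure $\nu$ on the curve. The KMS weight itself records only
the mean of $\nu$. Let $\Delta>0$, and let $\mu$ be a Gibbs measure on the ends of
one of the trees, with $L^t$-spectrum $\tau(t)$ and dimension greater than
$\Delta$. We show that, almost surely when inflation is eternal in the trapped
region, the multifractal spectrum of $\nu$ on these ends is the Legendre transform of
$$ \Theta(t)=\tau(t)-\Delta t+\Delta\min\{1,\,t\beta/\beta_c\}. $$
This holds for all local dimensions simultaneously, endpoints included. In
particular, $\nu$ has a first order phase transition at $t=\beta_c/\beta$, and its
spectrum contains a segment of slope $\beta_c/\beta$. We also treat the oriented
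graphs of \cite{MT} (Proposition \ref{oriented}).

\smallskip

The effect is clearest for the light-cone time cutoff of \cite{HSSS}. If inflation
ends in the trapped region, then $\nu$ has nowhere dense support and only one
lower local dimension, namely $1-\Delta$. If it does not end, then $\nu$ has full
support, and the points of lower local dimension $\alpha$ form a set of dimension
$$ 1-\Delta+\frac{\delta-\Delta}{1-\Delta}\,(\alpha-1+\Delta),
\qquad 1-\Delta\le\alpha\le\frac{\delta(1-\Delta)}{\delta-\Delta}. $$
In this phase one multiverse, observed only at infinity, determines both $\Delta$
and $\delta$.

\smallskip

KMS weights on graph algebras have been described in great generality by Thomsen
\cite{Th1}, \cite{Th2}, and Proposition \ref{KMS} is an explicit computation within
that theory. Proposition \ref{trapped} is an instance of the transition between
weak and strong survival, see \cite{BP}, \cite{Ly}. Our contribution is the
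multifractal analysis. Boundary limit measures of branching Markov chains were
constructed in \cite{CH}, \cite{KW}, and the asymptotic entropy of the empirical
distributions on groups was found in \cite{BKKS}. The closest multifractal results
that we know are those of Jaffard \cite{Ja} and Durand--Jaffard \cite{DJ} on L\'evy
processes and fields, and those of Barral--Seuret on Gibbs weighted sums of atoms
\cite{BS1} and on sparse random samples of a Gibbs weighted tree \cite{BS2},
\cite{BS3}. Straight segments in a spectrum occur in those works, where the
building blocks are points, hyperplanes, or independently chosen cylinders. Here
the building blocks are themselves random multifractal measures, so that cylinders
are correlated at every scale. To our knowledge the spectrum of such a
superposition had not been determined.

\section{The Eternal Symmetree on a Mumford curve}

We first set up the model. Throughout the paper, $C$ denotes a finite positive
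constant, which may change from line to line.

\subsection{Schottky quotients}

Let $\bK$ be a finite extension of $\Q_p$ whose residue field has $q$ elements, and
let $\cT$ be its Bruhat--Tits tree, which has valence $q+1$. Let
$\Gamma\subset{\rm PGL}_2(\bK)$ be a Schottky group of rank at least two, with limit
set $\Lambda_\Gamma$ and Mumford curve $X_\Gamma$, see \cite{Mum}. The convex hull of
$\Lambda_\Gamma$ projects to a finite connected subgraph $G\subset\cT/\Gamma$, the
trapped region. It has no vertices of valence one and it is not a cycle. The ends of
$\cT/\Gamma$ form the set $X_\Gamma(\bK)$, which we assume to be nonempty.

\smallskip

A \emph{core edge} is an edge of $G$ with either of its two orientations, as in
\cite{CLM}. An \emph{outer edge} is an edge not in $G$, oriented away from $G$. An
\emph{exit} is an outer edge that starts in $G$. We write $e\to e'$ if $e'$ starts
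where $e$ ends and is not the reverse of $e$. Every edge then has $q$ successors.

\smallskip

Let $B$ be the $0$--$1$ matrix of the relation $\to$ on core edges. It is
irreducible \cite{KoSu}. Its spectral radius $\rho(B)$ is the growth rate of the
universal cover of $G$, so by \cite{Co}
$$ \rho(B)=q^{\delta},\qquad \delta=\dim_H\Lambda_\Gamma , $$
where a uniformizer of $\bK$ has absolute value $q^{-1}$. The row sums of $B$ lie
between $1$ and $q$. They are neither all $1$ nor all $q$, hence $0<\delta<1$.

\smallskip

We label the outer edges beyond an exit $i$ as $iw$, where $w$ is a finite word in
the letters $0,\ldots,q-1$. Then $X_\Gamma(\bK)$ is the finite disjoint union of the
sets $\Lambda_i\simeq\{0,\ldots,q-1\}^{\mathbb N}$ of ends beyond each exit. We
identify a word $w$ with its cylinder, which has diameter $q^{-|w|}$. We write $x|m$
for the prefix of $x$ of length $m$, and $w\wedge w'$ for the longest common prefix
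of two words.

\subsection{Landscapes with terminal vacua}

Let $\fA$ be a finite set of non-terminal vacua. Let $P_{ab}$ be the probability of
passing from $a$ to $b$ in one step. With the remaining probability
$1-\sum_bP_{ab}\ge0$ one passes to an absorbing terminal vacuum $\dagger$. We assume
that $P$ is primitive. Detailed balance is not needed. Define $\Delta\ge0$ and a
positive vector $h$ by
$$ Ph=q^{-\Delta}h, $$
and set $h(\dagger)=0$. One has $\Delta>0$ exactly when some vacuum can decay. Since
$h$ is positive,
\begin{equation}\label{alive}
 C^{-1}q^{-\Delta m}\le\sum_{b}(P^m)_{ab}\le C q^{-\Delta m}.
\end{equation}

\smallskip

Fix a core edge $e_0$ and a vacuum $a_0\in\fA$. A \emph{patch} of length $n$ is a
path $\gamma=(e_0\to\cdots\to e_n)$. The patches form a $q$-ary tree, which is the
causal future in $\cT$ of a lift of $e_0$. As in \cite{HSSS}, each patch receives a
vacuum $\xi(\gamma)\in\fA\cup\{\dagger\}$. The root receives $a_0$, and the children
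of each patch take independent steps of the Markov chain from the vacuum of their
parent. A patch is \emph{alive} if $\xi(\gamma)\ne\dagger$.

\subsection{Inflation in the trapped region}

Let $\cH$ be the event that infinitely many alive patches end in a core edge. An
\emph{entry} into $i$ is an alive patch that ends in the exit $i$. Let $N_i(n)$ be the
number of entries into $i$ of length at most $n$, and put $\beta_c=\delta-\Delta$.

\smallskip

We use the following classical facts (\cite{KS} and Chapter V of \cite{AN}).
Consider a Galton--Watson process with finitely many types, bounded offspring, and
primitive mean matrix of spectral radius $\rho$. Exclude the case where every
individual always has exactly one child. Then the process survives with positive
probability if and only if $\rho>1$. In that case the size of the $n$-th generation,
divided by $\rho^n$, has a positive limit almost surely on survival.

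\begin{prop}\label{trapped}
One has $\Pr(\cH)>0$ if and only if $\beta_c>0$. Outside $\cH$ there are finitely
many entries. Almost surely on $\cH$, every exit satisfies
$N_i(n)=q^{(\beta_c+o(1))n}$.
\end{prop}

\proof
Let $Z_n$ count the alive patches of length $n$ that end in a core edge. They form
a Galton--Watson process with types $(e,a)$ and mean matrix $B\otimes P$. Let $d$ be
the period of $B$. Observed at times $dn$, on the cyclic class of $e_0$, the process
has a primitive mean matrix of spectral radius $q^{d\beta_c}$. The excluded case does
not occur: $\rho(B)>1$, and all patches of a given length are alive with positive
probability. This proves the first statement. The second follows from the definition
of $\cH$.

Let $\beta_c>0$. Then $\E N_i(n)\le Cq^{\beta_cn}$, so Markov's inequality and the
Borel--Cantelli lemma give the upper bound. Since $B$ is irreducible, there are
$\ell$ and $c>0$ such that every alive patch ending in a core edge has, with
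probability at least $c$, a descendant that enters $i$ within $\ell$ steps. Given the
first $dn$ generations, these events are independent for the $Z_{dn}$ patches. By
Chebyshev's inequality,
$$ \Pr\big(N_i(dn+\ell)<cZ_{dn}/2,\ Z_{dn}\ge n^2\big)\le 4/(cn^2). $$
Almost surely on $\cH$, the ratio $Z_{dn}q^{-\beta_cdn}$ has a positive limit. The
lower bound follows from the Borel--Cantelli lemma and the monotonicity of $N_i$.
\endproof

\section{Random measures via quantum statistical mechanics}

In this section we find the KMS weights of the model, and we use them to attach a
measure on the curve to each realization of the multiverse.

\subsection{Graph weights and KMS weights}

Let $\cE$ be the directed graph whose vertices are the pairs $(e,a)$, with $e$ a core
or outer edge and $a\in\fA$. It has an arrow $\omega:(e,a)\to(e',b)$ whenever
$e\to e'$ and $P_{ab}>0$. This graph is row-finite and has no sinks. Let $S_\omega$ be
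the partial isometries that generate $C^*(\cE)$. For $\beta\in\R$ we consider the time
evolution
$$ \sigma_t(S_\omega)=\lambda(\omega)^{-it}S_\omega,\qquad
   \lambda(\omega)=q^{-\beta n_e}P_{ab}, $$
where $n_e=1$ for core edges and $n_e=0$ for outer edges. Thus $\beta$ is the inverse
temperature conjugate to the time spent in the trapped region, and $q^{-\beta}$ is the
parameter of the special graph weights of \cite{CMR}, \cite{MT}.

\smallskip

By \S 2 of \cite{Th1} (see \cite{CMR} for the faithful case), evaluation on vertex
projections is a bijection from the gauge invariant KMS$_1$ weights for $\sigma$ onto
the nonzero solutions $g(e,a)\ge0$ of the graph weight equation. If we regard $g(e)$
as a vector in $\R_+^{\fA}$, this equation reads
\begin{equation}\label{gw}
 g(e)=q^{-\beta n_e}\,P\sum_{e\to e'}g(e').
\end{equation}

\begin{prop}\label{KMS}
The nonzero nonnegative solutions of \eqref{gw} are as follows.
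\begin{enumerate}
\item For $\beta<\beta_c$ there are none.
\item For $\beta=\beta_c$ there is one up to scale, and it vanishes on outer edges.
\item For $\beta>\beta_c$ they are in bijection with the nonzero finite Borel measures
on $X_\Gamma(\bK)$. The measure with restrictions $\mu_i$ to the sets $\Lambda_i$
corresponds to
\begin{equation}\label{gformula}
 g(iw)=q^{\Delta|w|}\mu_i(w)\,h,\qquad
 g(e)=\big((q^{\beta+\Delta}-B)^{-1}y\big)_e\,h,
\end{equation}
where $e$ is a core edge and $y_e=\sum_{e\to i}\mu_i(\Lambda_i)$, summed over exits.
\end{enumerate}
\end{prop}

\proof
Iterating \eqref{gw} on outer edges shows that $g(iw)\in P^k\R_+^{\fA}$ for all $k$.
Since $P$ is primitive, the directions of all the columns of $P^k$ converge to that of
$h$. Hence $g(iw)=q^{\Delta|w|}\mu_i(w)h$ for some numbers $\mu_i(w)\ge0$. Equation
\eqref{gw} on outer edges then becomes $\mu_i(w)=\sum_l\mu_i(wl)$, which says that
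$\mu_i$ is a measure.

The restriction $g_0$ of $g$ to core edges has to solve
$$ g_0=q^{-\beta}(B\otimes P)g_0+q^{-\beta-\Delta}\,y\otimes h. $$
The matrix $B\otimes P$ has spectral radius $q^{\beta_c}$. For $\beta>\beta_c$ the
solution is therefore unique. It is given by the Neumann series, which is nonnegative
and sums to \eqref{gformula}.

The matrix $B\otimes P$ is irreducible, since $B$ is irreducible and $P$ is primitive.
Pairing with its positive left Perron--Frobenius eigenvector $L$ gives
$$ (1-q^{\beta_c-\beta})\,L(g_0)=q^{-\beta-\Delta}L(y\otimes h). $$
For $\beta<\beta_c$ this forces $g_0=0$ and $y=0$. For $\beta=\beta_c$ it forces
$y=0$, and then $g_0$ is a Perron--Frobenius eigenvector. Finally, $y=0$ means that
all the $\mu_i$ vanish.
\endproof

\begin{rem}\label{MTcase}
Part (3) does not use the irreducibility of $B$. It remains true if we keep only the
core edges of a chosen orientation of $G$ for which $\cT/\Gamma$ has no sinks, with
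$\beta_c=\log_q\rho(B)-\Delta$. Take in addition a single vacuum and $P=(1)$. Summing
$g(e)$ over the edges that leave a vertex then gives a special graph weight on
$\cT/\Gamma$ with parameter $q^{-\beta}$. This is the setting of Theorem 4.1 of
\cite{MT}, now with arbitrary boundary measures and with uniqueness.
\end{rem}

\subsection{Keane potentials and Gibbs measures}\label{gibbs}

We now fix an exit $i$ and write $\mu=\mu_i$. We assume that $\mu$ is a \emph{Gibbs
measure}. This means that its support is a mixing subshift of finite type
$\Sigma\subset\Lambda_i$, and that there is a H\"older continuous $W>0$ on $\Sigma$
with
$$ C^{-1}\le \mu(x|m)\Big/\prod_{k=1}^{m}W(x_kx_{k+1}\cdots)\le C
\qquad (x\in\Sigma,\ m\ge0). $$
By \cite{Bo}, this includes the fixed measure of the dual Ruelle operator of any
positive H\"older potential with the Keane condition, as considered in \S 3 of
\cite{MT}. So the pruning by an admissibility matrix used there can be combined with
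random decay. It also includes the uniform measure multiplied by any density bounded
away from $0$ and $\infty$. From now on, \emph{words} are words admissible in $\Sigma$.

\smallskip

The $L^t$-spectrum of $\mu$ and its Legendre transform are
$$ \tau(t)=-\lim_{m\to\infty}\frac1m\log_q\sum_{|w|=m}\mu(w)^t,\qquad
   f(z)=\inf_{t\in\R}\,(tz-\tau(t)). $$
We recall some standard facts, see \cite{Bo}, \cite{PW}. The function $\tau$ is concave
and real analytic, with $\tau(1)=0$ and $\tau'(1)=\dim\mu$. One has
\begin{equation}\label{qb}
 C^{-1}\le\frac{\mu(wu)}{\mu(w)\mu(u)}\le C,\qquad
 \sum_{|u|=k}\mu(u)^t\le C_t\,q^{-k\tau(t)}.
\end{equation}
The function $f$ is finite exactly on a compact interval $[z_-,z_+]$, where it is
continuous and nonnegative. For each $z\in[z_-,z_+]$ there is a probability measure
$\eta_z$ on $\Sigma$ such that
\begin{equation}\label{etaz}
 \mu(x|m)=q^{-(z+o(1))m},\qquad \eta_z(x|m)=q^{-(f(z)+o(1))m}
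 \qquad\text{for $\eta_z$-a.e. }x .
\end{equation}
For $z=\tau'(t)$ one takes the equilibrium state of $t\log W$. At an endpoint one takes
a typical ergodic component of a weak limit of these states as $t\to\pm\infty$. It has
the required entropy by upper semicontinuity and the variational principle.

\smallskip

We put $\tau_0(t)=\tau(t)-\Delta(t-1)$. If $\dim\mu>\Delta$, then by concavity
$\{t>1:\tau_0(t)>0\}$ is a nonempty interval $(1,t_*)$, with $t_*\le\infty$.

\subsection{Martingales on a single tree}

Consider the descendants of one entry into $i$, whose vacuum is given, and let $\xi(w)$
be the vacuum of the descendant that ends in $iw$. Set
$$ Y^{(k)}(w)=\sum_{|u|=k}\frac{\mu(wu)}{\mu(w)}\,q^{\Delta k}\,h(\xi(wu)). $$
Since $Ph=q^{-\Delta}h$, this is a nonnegative martingale in $k$. Let $Y(w)$ be its
limit. The next lemma is a version, for Markov weights, of the moment criterion of
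Kahane and Peyri\`ere \cite{KP}. We prove it by decomposing along a spine, in the
manner of \cite{LPP}.

\begin{lem}\label{moments}
If $\dim\mu<\Delta$, then $Y(w)=0$ almost surely. If $\dim\mu>\Delta$, there is $c>0$
such that, for every initial vacuum, all $0<t<t_*$, and all words $w,w'$ of length $m$,
\begin{align}
 \E\,\sup_kY^{(k)}(w)^t&\le C_t\,q^{-\Delta m},\label{Ya}\\
 \Pr(Y(w)\ge c)&\ge c\,q^{-\Delta m},\label{Yb}\\
 \Pr(Y(w)>0,\ Y(w')>0)&\le C\,q^{-\Delta(2m-|w\wedge w'|)}.\label{Yc}
\end{align}
\end{lem}

\proof
If $\dim\mu<\Delta$, then $\tau_0(t)>0$ for some $t\in(0,1)$. The subadditivity of
$x\mapsto x^t$, with \eqref{alive} and \eqref{qb}, gives
$\E Y^{(k)}(w)^t\le Cq^{-k\tau_0(t)}\to0$.

Let $\dim\mu>\Delta$. Let $K_t$ be the supremum of $\E[Y^{(k)}(w)^t\mid\xi(w)=a]$ over
$k$, $w$, $a$. By Jensen's inequality $K_t<\infty$ for $t\le1$. We show that
$K_{t-1}<\infty$ implies $K_t<\infty$ when $1<t<t_*$. Put $r=t-1$ and
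$b_u=q^{\Delta|u|}\mu(wu)/\mu(w)$, condition on $\xi(w)=a$, and fix $u$ of length $k$.
Sorting the terms by the place where they branch off $u$ gives
$$ Y^{(k)}(w)=b_u\,h(\xi(wu))+\sum_{l=0}^{k-1}\sum_{v}b_v\,Y^{(k-l-1)}(wv), $$
where $v$ runs over the children of $u|l$ other than $u|(l+1)$. Here
$b_v\le q^\Delta b_{u|l}$. Given the vacua along the path from $w$ to $wu$, each
$Y^{(k-l-1)}(wv)$ has $r$-th moment at most $K_r$.

Choose $0<\eps<\tau_0(t)$. For $x_l\ge0$ one has
$(\sum_lx_l)^r\le C\sum_lq^{\eps l}x_l^r$, because
$\sum_lx_l\le\max_l(q^{\eps l/r}x_l)\sum_lq^{-\eps l/r}$. So the conditional $r$-th
moment of $Y^{(k)}(w)$ is at most $C\sum_{l\le k}q^{\eps l}b_{u|l}^{\,r}$. Since
$\E\,b_uh(\xi(wu))=h(a)\mu(wu)/\mu(w)$, we obtain
\begin{align*}
 \E\,Y^{(k)}(w)^t&=\sum_{|u|=k}\E\big[b_uh(\xi(wu))\,Y^{(k)}(w)^r\big]\\
 &\le C\sum_{l\le k}q^{(\eps+\Delta r)l}\sum_{|v|=l}\Big(\frac{\mu(wv)}{\mu(w)}\Big)^t
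 \le C\sum_{l\ge0}q^{(\eps-\tau_0(t))l}<\infty .
\end{align*}
By induction $K_t<\infty$ for all $0<t<t_*$.

Doob's inequality and \eqref{alive} now give \eqref{Ya}; for $t\le1$ one first applies
Jensen's inequality conditionally on $\xi(w)$. It also follows that
$\E[Y(w)\mid\xi(w)=a]=h(a)$. For a fixed $t\in(1,t_*)$, H\"older's inequality gives
$$ h(a)\le c+K_t^{1/t}\,\Pr(Y(w)\ge c\mid\xi(w)=a)^{1-1/t}. $$
With \eqref{alive}, this proves \eqref{Yb} for small $c$. The event in \eqref{Yc}
requires both $w$ and $w'$ to be alive. Conditioning on $\xi(w\wedge w')$ and using
\eqref{alive} gives the bound.
\endproof

\subsection{The measure at infinity}

Let $\beta>\beta_c$, let $g$ be as in \eqref{gformula}, and set $g(e,\dagger)=0$. We give
a patch $\gamma=(e_0\to\cdots\to e_k)$ the mass
$$ q^{-\beta(n_{e_0}+\cdots+n_{e_{k-1}})}\,g(e_k,\xi(\gamma)). $$
The KMS condition \eqref{gw} says that the mass of a patch is the expected total mass of
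its children. We index the entries into $i$ by $j$. We write $n_j$ for the length of the
entry $j$, and $Y_j(w)$ for the variable $Y(w)$ built from its descendants.

\begin{prop}\label{nu}
Let $\dim\mu>\Delta$. As $k\to\infty$, the total mass of the patches of length $k$ that
pass through $iw$ converges, almost surely and in $L^1$, to
\begin{equation}\label{nuR}
 \nu(w)=\mu(w)\,q^{\Delta|w|}R(w),\qquad R(w)=\sum_jq^{-\beta n_j}Y_j(w).
\end{equation}
These numbers define a finite random measure $\nu$ on $\Sigma$.
\end{prop}

\proof
The mass at time $k$ is
$\mu(w)q^{\Delta|w|}\sum_jq^{-\beta n_j}Y_j^{(k-n_j-|w|)}(w)$, summed over the entries
with $n_j\le k-|w|$. The expected number of entries of length $n$ is at most
$q^{(\beta_c+o(1))n}$. So by \eqref{Ya} the sum
$\sum_jq^{-\beta n_j}\sup_kY_j^{(k)}(w)$ is integrable, and dominated convergence
applies. The relation $\nu(w)=\sum_l\nu(wl)$ holds for each $j$ separately.
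\endproof

\begin{ex}\label{lightcone}
Take $\mu_i(w)=q^{-|w|}$ for all $i$, and $\beta=1-\Delta$. This value exceeds $\beta_c$
because $\delta<1$. Every patch of length $k$ outside the trapped region then has mass
$q^{-(1-\Delta)k}h(\xi(\gamma))$. Up to the bounded factor $h$, we are counting the
patches that are alive at a fixed time. This is the light-cone time cutoff of
\cite{HSSS}.
\end{ex}

\section{Multifractals on Mumford curves}

From now on $\Delta>0$. We keep the exit $i$ and the Gibbs measure $\mu$ fixed, and we
assume $\dim\mu>\Delta$. By Lemma \ref{moments}, the limit in \eqref{nuR} has only zero
terms when $\dim\mu<\Delta$.

\smallskip

In \S\S\ref{legendre}--\ref{early} we condition on the vacua of all patches that end in
a core edge or in an exit. The families $Y_j$ are then independent, and each of them
satisfies Lemma \ref{moments}. The only property of the trapped region that we use is
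\begin{equation}\label{count}
 N_i(n)=q^{(\kappa+o(1))n}\qquad\text{for some }0<\kappa<\beta .
\end{equation}
By Proposition \ref{trapped}, this holds with $\kappa=\beta_c$ almost surely on $\cH$.

\subsection{Local dimensions and Legendre transforms}\label{legendre}

For $x$ in the support of $\nu$, set
$$ d(x)=\liminf_{m\to\infty}\,-\frac1m\log_q\nu(x|m),\qquad
   E(\alpha)=\{x:d(x)=\alpha\}. $$
The \emph{multifractal spectrum} of $\nu$ is the function
$\alpha\mapsto\dim_HE(\alpha)$. We compare it with
$$ F(\alpha)=\inf_{t\in\R}\,(t\alpha-\Theta(t)),\qquad
   \Theta(t)=\tau(t)-\Delta t+\Delta\min\{1,t/t_c\},\qquad t_c=\kappa/\beta . $$
Put $\chi=\Delta(1/t_c-1)$, $z_c=\tau'(t_c)$, and $\alpha_0=\tau'(0)+\chi$.

\begin{lem}\label{Flem}
One has
\begin{equation}\label{Fpieces}
 F(\alpha)=\begin{cases}
 f(\alpha+\Delta)-\Delta & \alpha\le z_c-\Delta,\\
 f(z_c)-\Delta+t_c\,(\alpha-z_c+\Delta) & z_c-\Delta\le\alpha\le z_c+\chi,\\
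 f(\alpha-\chi) & \alpha\ge z_c+\chi ,
 \end{cases}
\end{equation}
and, with $\max\emptyset=-\infty$,
\begin{equation}\label{Fvar}
 F(\alpha)=\max\{f(z)-\Delta+\kappa\theta\ :\ z\in[z_-,z_+],\
 0\le\theta\le\Delta/\kappa,\ z-\Delta+\beta\theta=\alpha\}.
\end{equation}
The function $F$ is strictly increasing on $[z_--\Delta,\alpha_0]$. For
$\alpha\le\alpha_0$ the infimum that defines $F(\alpha)$ can be restricted to $t\ge0$.
\end{lem}

\proof
The concave function $\Theta$ equals $\tau(t)+\chi t$ for $t\le t_c$ and $\tau_0(t)$ for
$t\ge t_c$. Its left and right derivatives at $t_c$ are $z_c+\chi$ and $z_c-\Delta$. In
the three cases of \eqref{Fpieces}, the infimum can therefore be taken over $t\ge t_c$,
at $t=t_c$, and over $t\le t_c$, respectively. This gives \eqref{Fpieces}.

Since $\tau(t)=\min_z(tz-f(z))$, we have
$$ \Theta(t)=\min_{z,\theta}\,\big[t(z-\Delta+\beta\theta)-(f(z)-\Delta+\kappa\theta)\big]. $$
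The right side of \eqref{Fvar} is concave and upper semicontinuous in $\alpha$, so
Legendre duality gives \eqref{Fvar}. Finally $\Theta'(0)=\alpha_0$, so $\alpha_0$ is the
only maximum point of the concave function $F$. For $\alpha\le\alpha_0$ the convex
function $t\alpha-\Theta(t)$ is nonincreasing on $t\le0$.
\endproof

In \eqref{Fvar}, the parameter $z$ is a local dimension of $\mu$. The number $\theta m$
is the time by which some entry with a surviving line through a given cylinder of
length $m$ has left the trapped region.

\subsection{Partition functions}

\begin{lem}\label{Rlem}
For $t_c<t<t_*$ and $|w|=m$, one has $\E R(w)^t\le C_t\,q^{-\Delta m}$. Almost surely,
\begin{equation}\label{Rlow}
 \min_{|w|=m}R(w)\ge q^{-(\Delta/t_c+o(1))m}.
\end{equation}
In particular, the support of $\nu$ is $\Sigma$.
\end{lem}

\proof
By \eqref{count}, the sum $\sum_jq^{-t\beta n_j}$ is finite for $t>t_c$. The moment bound
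then follows from \eqref{Ya}, by subadditivity if $t\le1$ and by Minkowski's inequality
if $t\ge1$.

Let $\theta>\Delta/\kappa$. By \eqref{Yb} and independence, the probability that some
word $w$ of length $m$ has $Y_j(w)<c$ for all $j$ with $n_j\le\theta m$ is at most
$q^m\exp(-c\,q^{-\Delta m}N_i(\theta m))$. This is summable in $m$. So for large $m$
every such word has $R(w)\ge c\,q^{-\beta\theta m}$. Letting
$\theta\downarrow\Delta/\kappa$ along a sequence gives \eqref{Rlow}.
\endproof

The $L^t$-spectrum of $\nu$ is the concave function
$$ \tau_\nu(t)=\liminf_{m\to\infty}\,-\frac1m\log_q\sum_{|w|=m}\nu(w)^t. $$

\begin{lem}\label{upper}
Almost surely, $\tau_\nu(t)\ge\Theta(t)$ for all $t<t_*$. Moreover,
$\dim_HE(\alpha)\le F(\alpha)$ for all $\alpha$, and
$\dim_H\{d\le\alpha\}\le F(\alpha)$ for all $\alpha\le\alpha_0$. A negative bound means
that the set is empty.
\end{lem}

\proof
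For $t_c<t<t_*$, Lemma \ref{Rlem}, \eqref{nuR} and \eqref{qb} give
$\E\sum_{|w|=m}\nu(w)^t\le Cq^{-m\Theta(t)}$. For $0<t\le t_c<t'\le1$, Jensen's
inequality gives $\E R(w)^t\le Cq^{-\Delta mt/t'}$. Letting $t'\downarrow t_c$, we get
$\E\sum_{|w|=m}\nu(w)^t\le q^{-m(\Theta(t)-o(1))}$. In both cases
$\tau_\nu(t)\ge\Theta(t)$ almost surely, by the Borel--Cantelli lemma. For $t\le0$ the
inequality follows from \eqref{Rlow} and \eqref{qb}. So it holds almost surely for all
rational $t<t_*$. It extends to all $t<t_*$ by the concavity of $\tau_\nu$ and the
continuity of $\Theta$.

If $x\in E(\alpha)$ and $\eps>0$, then $\nu(x|m)^t\ge q^{-(t\alpha+\eps)m}$ for
infinitely many $m$. For $t\ge0$ this only requires $d(x)\le\alpha$. When $m$ is large,
at most $q^{(t\alpha-\tau_\nu(t)+2\eps)m}$ words of length $m$ satisfy this inequality.
Covering by these words gives
\begin{equation}\label{cover}
 \dim_HE(\alpha)\le t\alpha-\tau_\nu(t),
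\end{equation}
and the same bound for $\{d\le\alpha\}$ when $t\ge0$. If the bound is negative, there are
eventually no such words and the set is empty.

It remains to see that the values $t\ge t_*$ do not affect $F(\alpha)$. We may assume
$\alpha\ge0$, since $d\ge0$. For $t\ge t_*$ we have $\Theta(t)=\tau_0(t)\le0=\Theta(1)$,
so that $t\alpha-\Theta(t)\ge\alpha-\Theta(1)$.
\endproof

\subsection{Typical points}

The bound \eqref{Rlow} is attained at typical points of all the measures $\eta_z$ at
once.

\begin{lem}\label{typical}
Almost surely, for every $z\in[z_-,z_+]$, one has $d(x)=z+\chi$ for $\eta_z$-a.e.\ $x$.
In particular, $E(z+\chi)$ is nonempty and has dimension at least $f(z)$.
\end{lem}

\proof
Fix a rational $\eps>0$. Let $\cB_m$ be the set of words of length $m$ with
$R(w)>q^{-(\Delta/t_c-\eps)m}$. Apply Markov's inequality and Lemma \ref{Rlem} with an
exponent slightly larger than $t_c$. This gives $\eps'>0$ with
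$\Pr(w\in\cB_m)\le Cq^{-4\eps'm}$. By \eqref{qb} and the Borel--Cantelli lemma, almost
surely, for every rational $t$ and all large $m$,
\begin{equation}\label{bad}
 \sum_{w\in\cB_m}\mu(w)^t\le q^{-(\tau(t)+3\eps')m}.
\end{equation}
This event does not involve $z$.

Now take any $z$, and choose a rational $t$ with $tz-\tau(t)<f(z)+\eps'$. By
\eqref{etaz}, for $\eta_z$-a.e.\ $x$ and all large $m$ the word $w=x|m$ satisfies
$$ \eta_z(w)\le q^{(\tau(t)+2\eps')m}\mu(w)^t . $$
By \eqref{bad}, the words in $\cB_m$ with this property have total $\eta_z$-measure at
most $q^{-\eps'm}$. Hence $\eta_z$-a.e.\ $x$ has $x|m\notin\cB_m$ for all large $m$. Since
$\eps$ is arbitrary, this and \eqref{Rlow} give $R(x|m)=q^{-(\Delta/t_c+o(1))m}$. Then
$d(x)=z+\chi$ by \eqref{nuR}. The dimension bound follows from \eqref{etaz} and the mass
distribution principle.
\endproof

\subsection{Points reached by early entries}\label{early}

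Smaller local dimensions come from cylinders that are reached by unusually early entries.
We show that these cylinders are well spread inside every cylinder, with a uniform
constant. The second moment method below is modelled on the one for limsup random
fractals in \cite{KPX}. The use of a bound that is uniform over cylinders comes from
Falconer's sets with large intersection \cite{Fa}.

\smallskip

Call a pair $(s,\alpha')$ of positive rational numbers \emph{attainable} if there are
$z\in[z_-,z_+]$ and $0<\theta<\Delta/\kappa$ with
$$ s<f(z)-\Delta+\kappa\theta,\qquad \alpha'>z-\Delta+\beta\theta . $$

\begin{lem}\label{key}
For each attainable pair $(s,\alpha')$ there is $D\ge1$ such that the following holds
almost surely. For every word $u$ there are arbitrarily large $m$, and probability vectors
$(\pi_w)$ on the words of length $m$ that extend $u$, such that
\begin{enumerate}
\item $\nu(w)\ge q^{-\alpha'm}$ whenever $\pi_w>0$;
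\item for each extension $v$ of $u$ with $|v|\le m$, the sum of $\pi_w$ over the
extensions $w$ of $v$ is at most $D\,q^{-s(|v|-|u|)}$.
\end{enumerate}
\end{lem}

\proof
Choose $s'$ and $\eps>0$ with
$$ s+\Delta-\kappa\theta<s'<f(z),\qquad z+\eps-\Delta+\beta\theta<\alpha' . $$
Note that $s'>s$. By \eqref{etaz}, there is a set of positive $\eta_z$-measure whose
points have the same first letter and satisfy $\eta_z(x|k)\le Cq^{-s'k}$ and
$\mu(x|k)\ge C^{-1}q^{-(z+\eps)k}$ for all $k$. Since $\Sigma$ is mixing, $u$ can be joined
to that letter by a word $u'$ whose length does not depend on $u$. Restrict $\eta_z$ to
this set, normalize, and push forward by $x\mapsto uu'x$. By \eqref{qb}, the resulting
probability measure $\eta$ satisfies, for all extensions $v$ of $u$,
\begin{equation}\label{eta}
 \eta(v)\le C_0\,q^{-s'(|v|-|u|)},\qquad
 \mu(v)\ge c_u\,q^{-(z+\eps)|v|}\ \text{ if }\eta(v)>0 .
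\end{equation}
Here $c_u>0$, and $C_0\ge1$ does not depend on $u$.

\smallskip

Let $J_m$ be the set of entries with $\theta m/2<n_j\le\theta m$. By \eqref{count} it has
$L_m=q^{(\kappa\theta+o(1))m}$ elements. For large $m$ and $|w|=m$, put
$$ V_w=\frac{\eta(w)}{L_m}\sum_{j\in J_m}\frac{{\bf 1}\{Y_j(w)\ge c\}}{\Pr(Y_j(w)\ge c)},
\qquad U_w=\sum_{|w'|=m}V_{w'}\,q^{s(|w\wedge w'|-|u|)} . $$
If $V_w>0$, then \eqref{nuR} and \eqref{eta} give
$\nu(w)\ge c\,c_u\,q^{-(z+\eps-\Delta+\beta\theta)m}$. This exceeds $q^{-\alpha'm}$ for
large $m$.

We have $\E V_w=\eta(w)$. Distinct entries are independent, so \eqref{Yb} and \eqref{Yc}
give
$$ \E\,V_wV_{w'}\le\eta(w)\eta(w')\big(1+CL_m^{-1}q^{\Delta|w\wedge w'|}\big). $$
By \eqref{eta}, the pairs with $|w\wedge w'|=k$ have $\eta\otimes\eta$-measure at most
$C_0q^{-s'(k-|u|)}$. Therefore
$$ {\rm Var}\sum_wV_w\le C\epsilon_m,\qquad
   \E\sum_wV_wU_w\le C_1+C\epsilon_m , $$
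where $C_1=C_0/(1-q^{s-s'})$ and
$$ \epsilon_m=L_m^{-1}\sum_{k=|u|}^mq^{\Delta k+(s-s')(k-|u|)} . $$
Since $\kappa\theta>\max\{0,\Delta+s-s'\}$, we have $\epsilon_m\to0$. By the inequalities
of Chebyshev and Markov, for all large $m$ the event
\begin{equation}\label{good}
 \sum_wV_w\ge\tfrac12,\qquad\sum_wV_wU_w\le8C_1
\end{equation}
has probability at least $1/2$. As $m$ runs over the powers of $2$, the sets $J_m$ are
disjoint, so these events are independent. Almost surely infinitely many of them occur,
and this holds for each of the countably many words $u$.

\smallskip

When \eqref{good} holds, discard the words with $U_w>32C_1$. This removes $V$-mass at most
$1/4$, and leaves mass at least $1/4$. Let $\pi$ be the normalization of what is left. If
$v$ has an extension $w$ that was kept, then the $V$-mass of all the extensions of $v$ is
at most $U_w\,q^{-s(|v|-|u|)}$. This proves (2) with $D=128\,C_1$.
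\endproof

\subsection{The multifractal spectrum}

We can now prove the main result.

\begin{thm}\label{main}
Let $0<\Delta<\delta$ and $\beta>\beta_c=\delta-\Delta$. Consider a KMS weight as in
Proposition \ref{KMS} whose boundary measure on $\Lambda_i$ is a Gibbs measure $\mu$, with
support $\Sigma$, $L^t$-spectrum $\tau$, and $\dim\mu>\Delta$. Let $\nu$ be the random
measure \eqref{nuR}, and set
$$ \Theta(t)=\tau(t)-\Delta t+\Delta\min\{1,t\beta/\beta_c\},\qquad
   F(\alpha)=\inf_{t\in\R}\,(t\alpha-\Theta(t)). $$
Then $\Pr(\cH)>0$, and almost surely on $\cH$ the following hold.
\begin{enumerate}
\item The support of $\nu$ is $\Sigma$.
\item For every $\alpha\in\R$, the set $E(\alpha)$ is nonempty if and only if
$F(\alpha)\ge0$, and in that case
$$ \dim_HE(\alpha)=F(\alpha). $$
The function $F$ is given by \eqref{Fpieces}, with $t_c=\beta_c/\beta$.
\item For all $t\le1$ one has $\tau_\nu(t)=\Theta(t)$. The derivative of $\tau_\nu$ drops by
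$\Delta\beta/\beta_c$ at $t=\beta_c/\beta$.
\end{enumerate}
\end{thm}

\proof
By Proposition \ref{trapped}, $\Pr(\cH)>0$ and we may assume \eqref{count} with
$\kappa=\beta_c$. We work on the almost sure event where the conclusions of Lemmas
\ref{Rlem}, \ref{upper} and \ref{typical} hold, together with that of Lemma \ref{key} for
each of the countably many attainable pairs. The rest of the argument is deterministic.
Statement (1) is part of Lemma \ref{Rlem}.

\smallskip

For (2), by Lemma \ref{upper} it remains to show that $E(\alpha)$ is nonempty and has
dimension at least $F(\alpha)$ whenever $F(\alpha)\ge0$. If $\alpha\ge\alpha_0$, then
$\alpha\ge z_c+\chi$, so $F(\alpha)=f(\alpha-\chi)$ and Lemma \ref{typical} applies.

Let $\alpha<\alpha_0$. By Lemma \ref{Flem}, $F$ exceeds $F(\alpha)$ immediately to the right
of $\alpha$. Apply \eqref{Fvar} at such points, and perturb $\theta$ if it is an endpoint.
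This gives attainable pairs $(s_k,\alpha_k)$ with $s_k>F(\alpha)$ and $\alpha_k\to\alpha$.
Let $D_k$ be their constants in Lemma \ref{key}.

We construct finite sets of words $\cU_k$, with masses $\zeta(w)$. The set $\cU_0$ consists
of the empty word, with mass one. For $u\in\cU_{k-1}$, apply Lemma \ref{key} to
$(s_k,\alpha_k)$, with a length
$$ m(u)>|u|+k\log_q(D_1\cdots D_{k+1}). $$
Put the words with $\pi_w>0$ in $\cU_k$, with $\zeta(w)=\zeta(u)\pi_w$. These masses define
a probability measure $\zeta$ on $\Sigma$. Each point $x$ of its support has a prefix in
every $\cU_k$. Hence $d(x)\le\alpha$, by part (1) of the lemma.

Let $k\ge2$, and let $v$ extend $u\in\cU_{k-1}$, with $|v|\le m(u)$. By part (2) of the lemma
and induction, and then by the choice of lengths,
$$ \zeta(v)\le D_1\cdots D_k\,q^{-F(\alpha)|v|}\le q^{-(F(\alpha)-\frac1{k-1})|v|}. $$
By the mass distribution principle, $\zeta$ vanishes on every set of dimension less than
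$F(\alpha)$. For $\alpha''<\alpha$, Lemma \ref{upper} shows that $\{d\le\alpha''\}$ is empty
or has dimension at most $F(\alpha'')<F(\alpha)$. So this set is $\zeta$-null. It follows
that $\zeta(E(\alpha))=1$, which proves (2).

\smallskip

For (3), let $t\le1$ and let $\alpha$ be a one-sided derivative of $\Theta$ at $t$. Then
$F(\alpha)=t\alpha-\Theta(t)$. This number is either $f(\tau'(t))$ or $f(\tau'(t))-\Delta$.
The second case occurs only for $t_c\le t\le1$, where
$f(\tau'(t))\ge f(\tau'(1))=\dim\mu>\Delta$. So $F(\alpha)\ge0$ in both cases. Now (2) and
\eqref{cover} give $\tau_\nu(t)\le\Theta(t)$. The reverse inequality is in
Lemma \ref{upper}.
\endproof

\begin{rem}
Formula \eqref{Fpieces} has a simple description. Cut the graph of $f$ at a point where its
slope is $\beta_c/\beta$. Move the left part by $(-\Delta,-\Delta)$, move the right part by
$(\chi,0)$, and join the two by a segment. The mean of $\nu$ is a constant multiple of
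$\mu$, so none of this is visible in the KMS weight.
\end{rem}

\subsection{The light-cone time cutoff}

For the cutoff of Example \ref{lightcone} we can describe all the phases. Here $\nu$ denotes
the measure on the whole of $X_\Gamma(\bK)$. For a single vacuum, part (2) below belongs to
the known theory of the branching measure, see \cite{Liu}.

\begin{cor}\label{phases}
Consider the light-cone time cutoff, with $\Delta>0$.
\begin{enumerate}
\item If $\Delta\ge1$, then almost surely only finitely many patches are alive.
\item If $\Delta<1$, then $\nu\ne0$ with positive probability. Almost surely outside $\cH$,
the support of $\nu$ is nowhere dense and $d(x)=1-\Delta$ at each of its points. For
$\delta\le\Delta<1$ this case has probability one.
\item If $\Delta<\delta$, then almost surely on $\cH$ the support of $\nu$ is
$X_\Gamma(\bK)$. The values of $d$ fill the interval from $\alpha_-=1-\Delta$ to
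$\alpha_+=\delta(1-\Delta)/(\delta-\Delta)$, and on this interval
$$ \dim_HE(\alpha)=1-\Delta+\frac{\delta-\Delta}{1-\Delta}\,(\alpha-\alpha_-). $$
In particular, $\Delta=1-\alpha_-$ and $\delta=\alpha_+(1-\alpha_-)/(\alpha_+-\alpha_-)$.
\end{enumerate}
\end{cor}

\proof
The alive patches form a Galton--Watson process with mean matrix $qP$, which gives (1).
Part (3) is Theorem \ref{main} with $\tau(t)=t-1$ and $\beta=1-\Delta$.

In (2), $\nu$ has positive mean. Outside $\cH$ the sum \eqref{nuR} is finite, so it suffices
to treat one entry. The support of its measure lies in the closed set of rays along which all
its descendants are alive. By \eqref{alive} and Fubini's theorem this set is $\mu$-null, so it
is nowhere dense. Since $t_*=\infty$, \eqref{Ya} and the Borel--Cantelli lemma give
$\max_{|w|=m}Y(w)\le q^{o(m)}$. Hence $d\ge1-\Delta$.

For the reverse inequality, let $s_a>0$ be the probability that $Y>0$ at a patch with vacuum
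$a$. Let $r_a(\eps)$ be the probability that $Y\le\eps$ at a given child of such a patch, and
set $A(\eps)_{ab}=q\,r_a(\eps)^{q-1}P_{ab}$. Then $(A(0)s)_a$ is the probability that exactly
one child has $Y>0$. This is strictly less than $s_a$, the probability that at least one does.
So $\rho(A(\eps))<1$ for some $\eps>0$.

The row sums of $A(\eps)^k$ are the expected numbers of alive paths of length $k$ from a given
patch all of whose side children have $Y\le\eps$. They tend to zero. So almost surely every
alive ray $x$ has infinitely many side children with $Y>\eps$. It follows that
$Y(x|m)\ge q^{\Delta-1}\eps$ infinitely often, and $d(x)\le1-\Delta$.
\endproof

\begin{ex}
Let $q=4$, and let $G$ consist of two vertices joined by three edges, so that the genus is two.
All row sums of $B$ equal $2$, hence $\delta=1/2$. Take one vacuum, which survives each step
with probability $2^{-1/2}$, so that $\Delta=1/4$. On $\cH$ the spectrum is the segment from
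$(3/4,3/4)$ to $(3/2,1)$. Outside $\cH$ the only lower local dimension is $3/4$.
\end{ex}

\subsection{Oriented graphs}

We return to the oriented graphs of Remark \ref{MTcase}, with an arbitrary landscape for which
$\Delta>0$. Patches are now directed paths, and Proposition \ref{nu} holds with the same proof.
The matrix $B$ may be reducible, so different parts of the curve may see different parts of the
trapped region.

\smallskip

A \emph{class} is a strongly connected component $\cC$ of $B$ that contains a cycle. We put
$\kappa(\cC)=\log_q\rho(B|_\cC)-\Delta$. A class is \emph{active} if infinitely many alive
patches end in it.

\begin{prop}\label{oriented}
Almost surely the following holds for each exit $i$. If no active class leads to $i$, then there
are finitely many entries into $i$. Otherwise, let $\kappa_i$ be the maximum of $\kappa(\cC)$
over the active classes that lead to $i$. Then $\kappa_i>0$. For $\beta>\beta_c$ and a Gibbs
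measure $\mu$ with $\dim\mu>\Delta$, statements (1)--(3) of Theorem \ref{main} hold with
$\kappa_i$ in place of $\beta_c$.
\end{prop}

\proof
A path uses each edge outside the classes at most once. This gives the first statement.

Otherwise, choose an active class that leads to $i$ and to which no other active class leads.
Only finitely many alive patches arrive in it from outside, so one of its patches has infinitely
many alive descendants inside it. By the proof of Proposition \ref{trapped}, this has probability
zero for a class with $\kappa(\cC)\le0$. Hence $\kappa_i>0$.

In a class with $\kappa(\cC)>0$, each alive patch has infinitely many alive descendants inside
$\cC$ with probability bounded below. By L\'evy's zero--one law, some patch does so almost surely
on the event that $\cC$ is active. If $\cC$ leads to $i$, the proof of Proposition \ref{trapped},
applied to these descendants, gives $N_i(n)\ge q^{(\kappa(\cC)-o(1))n}$.

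For the upper bound, fix a time $n_0$ and a set $S$ of classes with
$\kappa(S)=\max_{\cC\in S}\kappa(\cC)>0$. Consider the entries of length at most $n$ that visit no
class outside $S$ after time $n_0$. Their expected number is at most $q^{(\kappa(S)+o(1))n}$. So
almost surely their number obeys a bound of the same form, for all $n_0$ and $S$. Take for $S$ the
active classes that lead to $i$, and take $n_0$ large. This proves \eqref{count} with
$\kappa=\kappa_i\le\beta_c<\beta$. The proof of (1)--(3) in Theorem \ref{main} uses nothing else
about the trapped region.
\endproof

\subsection{Towards a continuum limit?}

Field extensions refine the time step of the model. Suppose that $P=\exp Q$, where $Q$ is a matrix
of tunneling and decay rates in continuous time. Over an extension of $\bK$ of degree $N$ and
ramification index $r$, each edge of $G$ is cut into $r$ edges and $q$ becomes $q^{N/r}$. The
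matching landscape is $\exp(Q/r)$. The spectral radii of $B$ and $P$ are then replaced by their
$r$-th roots, so $\delta$ and $\Delta$ are both divided by $N$. The condition $\delta>\Delta$ is
therefore independent of the field, and so is the ratio
$$ \frac{\alpha_+}{\alpha_-}=\frac{\delta}{\delta-\Delta} $$
in Corollary \ref{phases}. The multifractality thus persists as the time step tends to zero. We
have not constructed the lift to the Drinfeld upper half plane proposed at the end of \cite{MT},
and that question is left open here.

\end{document}
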